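# Beyond $\varepsilon^{-\Delta}$: density theorems for sparse bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox and Sudakov proved that every graph of density $\varepsilon$ on $32\Delta\varepsilon^{-\Delta}n$ vertices contains every $n$-vertex bipartite graph $H$ of maximum degree $\Delta$. Later work reduced this to $O(\varepsilon^{-\Delta}n)$. We show that for $\varepsilon\le1/2$ and large $n$, $O\big(\frac{\log\Delta}{\Delta}\varepsilon^{-(\Delta-1)}n\big)$ vertices suffice for every such $H$. For all but an exponentially small fraction of the graphs $H$ with any given degree sequence, $12\varepsilon^{-\Delta/2-2}n$ vertices suffice, and the coefficient $1/2$ is optimal. In particular, a random $\Delta$-regular bipartite graph has Ramsey number $2^{\Delta/2+O(\log\Delta)}n$ with high probability.

## 1. Introduction

A graph on $N$ vertices has *density at least $\varepsilon$* if it has at least $\varepsilon\binom N2$ edges. We write $r_q(H)$ for the $q$-colour Ramsey number of $H$, and $r(H)=r_2(H)$. The symbol $\log$ denotes the binary logarithm.

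### Previous results

Let $H$ be bipartite, with $n$ vertices and maximum degree at most $\Delta$.

- Fox and Sudakov [FS, Theorem 1.1] proved that $H$ is a subgraph of every graph of density at least $\varepsilon$ on $N\ge32\Delta\varepsilon^{-\Delta}n$ vertices. Conlon [C] independently proved $r(H)\le 2^{(2+o(1))\Delta}n$.
- Conlon, Fox and Sudakov [CFS, Theorem 4.7] removed the factor $\Delta$. They obtained $N=O(\varepsilon^{-\Delta}n)$ and $r(H)\le2^{\Delta+6}n$.
- Lee [L, Theorem 1.3] sharpened the constant factor. He needs the degree bound on one side only, and in that generality the order $\varepsilon^{-\Delta}n$ is necessary.
- Graham, Rödl and Ruciński [GRR] found graphs $H$ with $r(H)\ge2^{c\Delta}n$ for a small constant $c>0$.

To my knowledge, $O(\varepsilon^{-\Delta}n)$ and $O(2^\Delta n)$ are the best general upper bounds. Better Ramsey bounds are known for special families, such as hypercubes [T, O] and graphs of sublinear bandwidth [AHT]. The recent theorem of Draganić and Sudakov [DS] covers non-bipartite graphs too, with the bound $2^{16\Delta}n$.

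### New results

The first theorem goes below $\varepsilon^{-\Delta}n$ with no structural assumption on $H$.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $\Delta\ge2$ and $0<\varepsilon\le1/2$. Let $H$ be a bipartite graph with $n$ vertices and maximum degree at most $\Delta$, and let $G$ have $N$ vertices and density at least $\varepsilon$. Then $H\subseteq G$ in each of the following cases:*

*(a) $n\ge\Delta^4\log(1/\varepsilon)$ and $N\ge C\,\dfrac{\log\Delta}{\Delta}\,\varepsilon^{-\Delta}n$;*

*(b) $n\ge n_0(\Delta,\varepsilon)$ and $N\ge C\,\dfrac{\log\Delta}{\Delta}\,\varepsilon^{-(\Delta-1)}n$.*

In particular, $r(H)=O\big(\frac{\log\Delta}{\Delta}2^\Delta n\big)$ whenever $n\ge\Delta^4$. In (b), $n_0$ must depend on $\varepsilon$, because there are $K_{3,3}$-free graphs of density $\varepsilon$ with $\Omega(\varepsilon^{-3})$ vertices [B].

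The second theorem halves the exponent for almost every $H$.

**Theorem 2.** *For $\Delta\ge2$ and $0<\varepsilon<1$ there are $c>0$ and $n_0$ such that the following holds. Let $A,B$ be disjoint sets with $|A|+|B|=n\ge n_0$, and prescribe a degree at most $\Delta$ for each vertex. Among the bipartite graphs $H$ with classes $A,B$ and these degrees, all but a fraction at most $e^{-cn}$ are subgraphs of every graph of density at least $\varepsilon$ on*
$$N\ge12\,\varepsilon^{-\Delta/2-2}\,n$$
*vertices.*

The exceptional set does not depend on the host graph, so Theorem 2 bounds Ramsey numbers. The resulting bound is sharp up to a factor polynomial in $\Delta$ and $q$.

**Theorem 3.** *There is an absolute constant $c>0$ such that the following holds for fixed $\Delta,q\ge2$. If $H$ is a uniformly random $\Delta$-regular bipartite graph with classes of size $n/2$, then with probability tending to $1$ as $n\to\infty$,*
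$$\frac{c\,q^{\Delta/2-1}}{\Delta^3\log q}\,n\le r_q(H)\le16\,q^{\Delta/2+2}\,n .$$
*In particular, $\frac c2\Delta^{-3}2^{\Delta/2}n\le r(H)\le2^{\Delta/2+6}n$.*

Theorems 1(b) and 2 use the regularity lemma, so their thresholds $n_0$ are very large. I do not know whether the exponent $\Delta/2+O(1)$ holds for every sufficiently large $H$.

Section 2 reduces embedding to finding homomorphisms with small fibres. Sections 3, 4 and 5 prove Theorems 1, 2 and 3 respectively.

## 2. From homomorphisms to embeddings

Call a graph $R$ on $k$ vertices *$\varepsilon$-dense* if it has at least $\varepsilon k^2/2$ edges. A map from an $n$-vertex graph to $V(R)$ has *load at most $K$* if every fibre has size at most $Kn/k$.

The next lemma is of a standard kind. Its proof is a simple form of the random greedy method of [KSS].

**Lemma 4.** *For $\Delta\ge1$ and $0<\varepsilon'<\varepsilon<1$ there are $k_0,n_0$ with the following property. Let $K\ge1$, and let $H$ have $n\ge n_0$ vertices and maximum degree at most $\Delta$. Suppose $H$ has a homomorphism of load at most $K$ to every $\varepsilon'$-dense graph on at most $k_0$ vertices. Then $H$ is a subgraph of every graph $G$ of density at least $\varepsilon$ on $N\ge4Kn$ vertices.*

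**Proof.** Put $p=(\varepsilon-\varepsilon')/4$ and $\xi=p^\Delta/3$. Take $\eta>0$ sufficiently small in terms of $p$ and $\Delta$, so that in particular $3\Delta\eta\le\xi$.

Szemerédi's regularity lemma gives disjoint sets $V_1,\dots,V_k\subseteq V(G)$ of a common size $3M$, with $k\le k_0$ and $M\ge N/(4k)$, such that the following graph $R$ on $[k]$ is $\varepsilon'$-dense: $ij$ is an edge when $(V_i,V_j)$ is $\eta$-regular with density at least $2p$. Take a homomorphism $\phi:H\to R$ of load at most $K$. Its fibres have size at most $M$. Split $V_i=W_i\cup W_i'$ with $|W_i|=2M$ and $|W_i'|=M$.

We embed the vertices of $H$ in a fixed order. For an unembedded vertex $v$, let $C(v)$ be the set of vertices of $V_{\phi(v)}$ adjacent to the images of all embedded neighbours of $v$.

Let $T\subseteq V_{\phi(v)}$ have size $M$. Embedding a neighbour of $v$ *damages* $(v,T)$ if $|C(v)\cap T|\ge p^\Delta M$ beforehand and this step multiplies $|C(v)\cap T|$ by a factor less than $p$. By regularity, at any step at most $3\eta M$ choices of image damage a given pair. If $(v,T)$ is never damaged, then $|C(v)\cap T|\ge p^\Delta M=3\xi M$ when the turn of $v$ comes.

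To embed $u$, with $\phi(u)=i$, call a vertex of $C(u)$ *available* if it is unused and choosing it damages no pair $(v,W'_{\phi(v)})$. The second condition excludes at most $\xi M$ vertices. If $W_i$ has at least $\xi M$ available vertices, choose one uniformly at random. Otherwise call $u$ *exceptional* and choose uniformly among the available vertices of $W_i'$. Abort as soon as some $V_i$ has received at least $\xi M$ exceptional vertices.

Until we abort, $W_i'$ has at least $3\xi M-\xi M-\xi M=\xi M$ available vertices. So every step is possible, and every choice is uniform on a set of size at least $\xi M$.

Suppose we abort because of $V_i$. Let $T$ consist of $M$ vertices of $W_i$ that are still unused. Each exceptional $v$ placed in $V_i$ had $|C(v)\cap T|<2\xi M$ at its turn, so $(v,T)$ was damaged. Hence at least $\xi M/\Delta$ steps damaged a pair with second entry $T$.

Now fix $i$ and $T$. At most $\Delta M$ steps embed a neighbour of a vertex in $\phi^{-1}(i)$. Each of them damages a pair with second entry $T$ with conditional probability at most $3\Delta\eta/\xi$. Taking a union bound over $i$ and $T$, the probability of aborting is at most
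$$k\,4^M\,2^{\Delta M}(3\Delta\eta/\xi)^{\xi M/\Delta}\le k2^{-M}<1$$
for small $\eta$ and large $n$. ∎

## 3. Every bipartite graph: proof of Theorem 1

Fix an integer $d\ge1$ and a bipartite graph with parts $X,Y$. Let $\lambda$ denote the uniform probability measure on either part. For $\mathbf x\in X^d$, let $N(\mathbf x)$ be the common neighbourhood of its entries.

For nonempty $U\subseteq X$, the symbols $\mathbb P_U$ and $\mathbb E_U$ refer to a uniformly random $\mathbf x\in U^d$. For $S\subseteq Y$ put
$$r_S(\mathbf x)=\lambda(N(\mathbf x)\cap S),\qquad \delta_U(y)=\frac{|N(y)\cap U|}{|U|},\qquad m_S(U)=\mathbb E_U\,r_S=\int_S\delta_U^d\,d\lambda .$$

Dependent random choice produces common neighbourhoods of measure about $\varepsilon^d$. We show that either these neighbourhoods can be made to overlap little, or they can be enlarged by a further $\Omega(\varepsilon^d)$. We can afford about $d/\log d$ such enlargements.

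### 3.1 Two lemmas

The first lemma is dependent random choice with negative moments, essentially as in Lee [L].

**Lemma 5.** *Let $t\ge1$ be an integer and $\rho>0$, and suppose $\mathbb E_Ur_S^t\ge\rho^t$. (This holds if $m_S(U)\ge\rho$.) Then some $U'\subseteq U$ has a common neighbour in $S$ and satisfies*
$$|U'|\ge(\rho^t/2)^{1/d}|U|,\qquad \mathbb E_{U'}r_S^{-t}\le2\rho^{-t},\qquad m_S(U')\ge\rho/2 .$$

**Proof.** Choose $y_1,\dots,y_t\in Y$ independently and uniformly. If they all lie in $S$, let $U'$ be their common neighbourhood in $U$. Otherwise let $U'=\emptyset$. A tuple $\mathbf x\in U^d$ lies in $(U')^d$ with probability $r_S(\mathbf x)^t$. Put
$$a=(|U'|/|U|)^d,\qquad b=|U|^{-d}\sum_{\mathbf x\in(U')^d}r_S(\mathbf x)^{-t}.$$
Then $\mathbb Ea\ge\rho^t$ and $\mathbb Eb\le1$, so some outcome has $a-\rho^tb/2\ge\rho^t/2$. For this outcome $a\ge\rho^t/2$ and $b/a\le2\rho^{-t}$. The last assertion follows from Jensen's inequality. ∎

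The second lemma makes a lower bound on $m_S$ survive all later restrictions of $U$.

**Lemma 6.** *Let $d\ge2$ and $m=m_S(U)>0$. There is $U'\subseteq U$ with $|U'|\ge m^{1/d}|U|/d$ such that $m_S(W)\ge m/4$ for every nonempty $W\subseteq U'$.*

**Proof.** Put $h(x)=\int_{S\cap N(x)}\delta_U^{d-1}\,d\lambda$. By Hölder's inequality, the average of $h$ over a nonempty set $W$ is
$$\int_S\delta_W\delta_U^{d-1}\,d\lambda\le m_S(W)^{1/d}m^{1-1/d}.\tag{1}$$
Taking $W$ to be a singleton gives $h\le m^{1-1/d}$. The average of $h$ over $U$ is $m$. Hence $U'=\{x\in U:h(x)\ge(1-1/d)m\}$ has size at least $m^{1/d}|U|/d$. For nonempty $W\subseteq U'$, (1) gives $m_S(W)\ge(1-1/d)^dm\ge m/4$. ∎

### 3.2 The iteration

Let $d_0$ be a sufficiently large absolute constant. For $d\ge d_0$ and $0<\varepsilon\le1/2$ put
$$t=\lceil4\log d\rceil,\qquad J=\Big\lfloor\frac d{20t}\Big\rfloor,\qquad \rho=\frac{\varepsilon^d}{16},\qquad K=K(d,\varepsilon)=\frac{128}{J\rho}.$$
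Then $K=\Theta\big(\frac{\log d}d\varepsilon^{-d}\big)$ and $K\ge\varepsilon^{-d}/d\ge\varepsilon^{-d/2}$.

**Proposition 7.** *Suppose there are at least $\varepsilon|X||Y|$ edges between $X$ and $Y$. Then there are $U\subseteq X$, $Y^*\subseteq Y$ and $\theta\in\{1,1/d\}$ such that:*

1. *$\lambda(U)\ge\varepsilon^{d/2}$, and the vertices of $U$ have a common neighbour;*
2. *$\mathbb P_U(y\in N(\mathbf x))\le\theta$ for every $y\in Y^*$;*
3. *if $\mathbf x$ is called bad when $r_{Y^*}(\mathbf x)<\theta/K$, then*
$$\mathbb P_U(\mathrm{bad})\le3d^{-4},\qquad\mathbb E_U[\mathbf 1_{\rm bad}/r_Y]\le K.$$

**Proof.** We apply Lemma 5 only with the above $t$ and with parameter at least $\rho/8$. Each application keeps at least an $\varepsilon^{2t}$ fraction of the current set. We apply Lemma 6 only with $m\ge\rho/16$, and it then keeps a fraction at least $\varepsilon/(2d)\ge\varepsilon^t$. Note that $(5J+3)t\le d/2$. Put $\rho'=J\rho/64=2/K$, so that $\rho\le\rho'\le d\rho$.

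*A stopping rule.* Suppose we find $W\subseteq X$ with
$$\lambda(W)\ge\varepsilon^{(5J+1)t},\qquad m_Y(W)\ge\rho'.\tag{2}$$
Lemma 5 gives $U\subseteq W$ satisfying property 1 and $\mathbb E_Ur_Y^{-t}\le2(\rho')^{-t}$. Take $Y^*=Y$ and $\theta=1$. A bad tuple has $r_Y<\rho'/2$, so $\mathbb P_U(\mathrm{bad})\le2^{1-t}\le2d^{-4}$. Also $\mathbb E_Ur_Y^{-1}\le2/\rho'=K$. Thus (2) suffices to finish the proof.

*The construction.* Unless we finish earlier, we construct $U_0\supseteq\dots\supseteq U_J$ and $S_0\subseteq\dots\subseteq S_J\subseteq Y$ with
$$\lambda(U_j)\ge\varepsilon^{(5j+1)t},\qquad\lambda(S_j)\le jd^2\rho,\qquad m_{S_j}(W)\ge\frac{j\rho}{64}\ \text{ for all }\emptyset\ne W\subseteq U_j.\tag{3}$$
Then $U_J$ satisfies (2). Start with $S_0=\emptyset$ and $U_0=\{x:\lambda(N(x))\ge(1-1/d)\varepsilon\}$. This set has measure at least $\varepsilon/d\ge\varepsilon^t$.

Given $j<J$, put $Y'=Y\setminus S_j$. Since $\lambda(S_j)\le d^3\rho\le\varepsilon/d$, every $x\in U_j$ has $\lambda(N(x)\cap Y')\ge(1-2/d)\varepsilon$. By convexity, $m_{Y'}(U_j)\ge(1-2/d)^d\varepsilon^d\ge\rho$. Lemma 5 gives $U\subseteq U_j$ with a common neighbour in $Y'$, with $\lambda(U)\ge\varepsilon^{(5j+3)t}$, and with
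$$\mathbb E_Ur_{Y'}^{-t}\le2\rho^{-t}.\tag{4}$$
If $m_Y(U)\ge\rho'$, we finish by (2). Otherwise the set
$$S=\{y\in Y':\delta_U(y)^d>1/d\}$$
has $\lambda(S)\le d\rho'\le d^2\rho$. There are two cases.

*Case 1: $\mathbb P_U(r_S\ge\rho/4)\le d^{-4}$.* Take $Y^*=Y'\setminus S$ and $\theta=1/d$. Properties 1 and 2 hold. Since $\theta/K\le\rho/4$, a bad tuple either has $r_{Y'}<\rho/2$, or has both $r_{Y'}\ge\rho/2$ and $r_S\ge\rho/4$. By (4),
$$\mathbb P_U(\mathrm{bad})\le2^{1-t}+d^{-4}\le3d^{-4}$$
and
$$\mathbb E_U[\mathbf 1_{\rm bad}/r_Y]\le(\rho/2)^{t-1}\cdot2\rho^{-t}+\frac2\rho d^{-4}\le\frac6{d^4\rho}\le K .$$
So property 3 holds and we finish.

*Case 2: $\mathbb P_U(r_S\ge\rho/4)>d^{-4}$.* Then $\mathbb E_Ur_S^t\ge(\rho/8)^t$. Lemma 5 gives a subset of $U$ on which $m_S\ge\rho/16$. Lemma 6 gives a further subset $U_{j+1}$, all of whose nonempty subsets have $m_S\ge\rho/64$. Put $S_{j+1}=S_j\cup S$. This union is disjoint, so (3) holds for $j+1$. ∎

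### 3.3 Proof of Theorem 1(a)

For $\Delta<d_0$ the statement follows from the Fox–Sudakov theorem by increasing $C$. So let $d=\Delta\ge d_0$, $K=K(d,\varepsilon)$ and $N'=\lceil16Kn\rceil$. For large $C$ we have $N\ge2N'$. By averaging, $G$ has disjoint sets $X,Y$ of size $N'$ with at least $\varepsilon|X||Y|$ edges between them. Apply Proposition 7. Then $|U|\ge\varepsilon^{d/2}N'\ge d^4n$.

As in [CFS], we use the Lovász local lemma. We need its conditional form (see [HSS]):

> Consider events determined by independent variables, and write $E\sim F$ if $E$ and $F$ share a variable. Suppose that finitely many forbidden events have weights $w(E)\in[0,1)$ with $\mathbb P(E)\le w(E)\prod_{E'\sim E}(1-w(E'))$. Then with positive probability none occurs. Conditioned on this, any event $F$ has probability at most $\mathbb P(F)\prod_{E\sim F}(1-w(E))^{-1}$. Both products range over forbidden events.

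Let $A,B$ be the classes of $H$. Add pendant vertices to $A$ so that every $b\in B$ has degree exactly $d$. Now $|A|\le dn$. Choose $\sigma(a)\in U$ independently and uniformly for $a\in A$, and let $\mathbf x_b$ list the images of the neighbours of $b$.

Forbid the events "$\mathbf x_b$ is bad" and "$\sigma(a)=\sigma(a')$" for $a\ne a'$. The forbidden events involving a given variable have total probability at most $3d^{-3}+dn/|U|\le4d^{-3}$. Take $w(E)=2\mathbb P(E)$. Since $(1-8d^{-3})^d\ge1/2$, the local lemma applies. Condition on no forbidden event occurring. This multiplies the probability of an event determined by $jd$ variables by at most $2^j$.

Call $y\in Y^*$ a *candidate* for $b$ if $y\in N(\mathbf x_b)$. Put $L=16\theta n$. No $\mathbf x_b$ is bad, so every $b$ has at least $\theta N'/K\ge L$ candidates.

Fix $y\in Y^*$ and put $j=\lceil L/(2d^2)\rceil\ge8n/d^3$. Each $b$ shares a neighbour with at most $d^2$ vertices of $B$, itself included. If $y$ is a candidate for at least $L$ vertices, then among them there are at least $(L/2)^j$ ordered $j$-tuples with pairwise disjoint neighbourhoods. By property 2, the conditional expectation of the number of such tuples is at most $(2\theta n)^j$. So $y$ is a candidate for at least $L$ vertices with probability at most $4^{-j}$.

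Put $z=n/d^3$, so that $z\ge d\log(1/\varepsilon)\ge d$. Since $N'\le\varepsilon^{-d}n$, we have $\log N'\le z+4\log z\le5z<2j$. By the union bound, there is an outcome in which every $y\in Y^*$ is a candidate for fewer than $L$ vertices. Hall's theorem then assigns distinct candidates to the vertices of $B$. Together with the injection $\sigma$, this embeds $H$. ∎

### 3.4 Proof of Theorem 1(b)

Put $d=\Delta-1$ and $\varepsilon'=(1-\frac1{2d})\varepsilon$, so that $(\varepsilon')^{-d}\le2\varepsilon^{-d}$. Let $R$ be an $\varepsilon'$-dense graph on $k\le k_0$ vertices, with $k_0$ from Lemma 4. View $R$ as a bipartite graph between two copies $X,Y$ of $V(R)$.

**Claim.** *For some $K'=O\big(\frac{\log\Delta}\Delta\varepsilon^{-d}\big)$ independent of $R$, there is a set $U$ with $|U|\ge k/K'$ and with a common neighbour $y_0$, and there is a randomized rule choosing a vertex of $N(\mathbf x)$ for each $\mathbf x\in U^d$. When $\mathbf x$ is uniform, the rule chooses each vertex with probability at most $K'/k$.*

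If $d<d_0$, apply Lemma 5 to the whole of $X$ and $Y$, with $t=1$ and $\rho=(\varepsilon')^d$. Choose uniformly from $N(\mathbf x)$. Then $K'=2(\varepsilon')^{-d}$ works.

If $d\ge d_0$, apply Proposition 7 with $K=K(d,\varepsilon')$. Choose uniformly from $N(\mathbf x)\cap Y^*$ if $\mathbf x$ is not bad, and uniformly from $N(\mathbf x)$ if it is. By properties 2 and 3, each case contributes at most $K/k$ to the probability of choosing a given vertex. So $K'=2K$ works, and the claim is proved.

By König's theorem, $H$ has a proper edge colouring with $\Delta$ colours. Let $F$ be the spanning subgraph formed by two of the colours. Its components are paths and cycles, and every vertex of degree $\Delta$ in $H$ has degree $2$ in $F$. Delete a set $B_0\subseteq B$ of $O(\sqrt n)$ vertices so that every component of $F-B_0$ has $O(\sqrt n)$ vertices. For every $b\in B\setminus B_0$, the $H$-neighbours of $b$ lie in at most $\Delta-1=d$ of these components.

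Define a random homomorphism $H\to R$ as follows.

- Give each component of $F-B_0$ an independent uniform label from $U$, and map all its $A$-vertices to that label.
- For $b\in B\setminus B_0$, list the labels of the distinct components containing its neighbours. Pad the list with fresh independent uniform elements of $U$ to obtain a uniform tuple in $U^d$. Map $b$ by the rule of the claim.
- Map $B_0$ to $y_0$.

Each fibre has expected size at most $K'n/k+O(\sqrt n)$. The image of a vertex is independent of the images of all but $O_\Delta(\sqrt n)$ others, so each fibre size has variance $O_\Delta(n^{3/2})$. By Chebyshev's inequality, for large $n$ some outcome has load at most $2K'$. Lemma 4 completes the proof. ∎

## 4. Almost every bipartite graph: proof of Theorem 2

We use relative entropy $D(\cdot\|\cdot)$ and mutual information $I(\cdot\,;\cdot)$, both with natural logarithms.

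We apply the second moment method to maps $H\to R$ with a prescribed edge distribution $P$. The distribution comes from a matrix-norm maximization with a parameter $s$, and its marginals exceed the uniform distribution by a factor at most $\varepsilon^{-s-1}$. Galanis, Štefankovič and Vigoda [GŠV] used such norms, with $s=\Delta$, to analyse spin systems on random regular bipartite graphs. The main new point here is Lemma 9, which shows that $s=\Delta/2+1$ is enough.

### 4.1 The edge distribution

**Lemma 8.** *Let $s\ge2$, and let $R$ be an $\varepsilon$-dense graph on $k$ vertices. There is a probability distribution $P$ on ordered pairs of adjacent vertices, with marginals $\mu,\nu$, such that:*

1. *some vertex $y_0$ is adjacent to every vertex in the support of $\mu$;*
2. *$\mu(x)\le\varepsilon^{-s-1}/k$ and $\nu(x)\le\varepsilon^{-s-1}/k$ for every $x$;*
3. *if $(X,Y)$ has law $P$ and $W$ is any finite-valued random variable on the same space, then*
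$$I(W;X,Y)\ge(1-1/s)\big(I(W;X)+I(W;Y)\big).\tag{5}$$

**Proof.** Let $u(y)=\deg(y)/k$. Let $p(y)$ be the average of $u$ over $N(y)$, with $p(y)=0$ if $y$ is isolated. For a uniformly random vertex, $\mathbb Eu\ge\varepsilon$ and $\mathbb E[up]=\mathbb Eu^2\ge(\mathbb Eu)^2$. By Jensen's inequality,
$$\mathbb E[up^s]\ge\mathbb Eu\cdot\big(\mathbb E[up]/\mathbb Eu\big)^s\ge\varepsilon^{s+1}.$$
Choose $y_0$ with $u(y_0)p(y_0)^s\ge\varepsilon^{s+1}$. Put $U=N(y_0)$, $p_0=p(y_0)$ and $a=1-1/s$.

Choose probability vectors $\mu$ on $U$ and $\nu$ on $V(R)$ to maximize
$$\sum_{x\in U}\sum_{y\in N(x)}\mu(x)^a\nu(y)^a,$$
and call the maximum $\Lambda$. Uniform vectors show that $\Lambda^s\ge p_0^s|U|k$. Define
$$P(x,y)=\mu(x)^a\nu(y)^a/\Lambda\qquad(x\in U,\ y\in N(x)).$$

Let $g(x)=\sum_{y\in N(x)}\nu(y)^a$, so that $g(x)\le k^{1/s}$. Since $\mu$ maximizes $\sum_x\mu(x)^ag(x)$, the equality case of Hölder's inequality gives $\mu=(g/\Lambda)^s$. Hence the first marginal of $P$ is $\mu^ag/\Lambda=\mu$, and
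$$\mu(x)\le\frac k{\Lambda^s}\le\frac1{p_0^s|U|}\le\frac{\varepsilon^{-s-1}}k .$$
In the same way the second marginal is $\nu$, and $\nu(y)\le|U|/\Lambda^s\le k/\Lambda^s$. This proves properties 1 and 2.

Property 3 is an instance of the known duality between norm inequalities and entropy inequalities (see [CC]). Let $Q$ be a distribution on the support of $P$, with marginals $Q_1,Q_2$. Maximality of $\Lambda$ gives
$$\sum_{(x,y):\,Q(x,y)>0}Q(x,y)\cdot\frac{P(x,y)}{Q(x,y)}\Big(\frac{Q_1(x)}{\mu(x)}\Big)^a\Big(\frac{Q_2(y)}{\nu(y)}\Big)^a\le1 .$$
By concavity of the logarithm, $D(Q\|P)\ge a\big(D(Q_1\|\mu)+D(Q_2\|\nu)\big)$. Apply this to the law of $(X,Y)$ given $W=w$, and average over $w$. ∎

**Lemma 9.** *Let $s\ge2$ and let $P$ satisfy (5). Let $(X_1,Y_1)$ and $(X_2,Y_2)$ each have law $P$, coupled arbitrarily, and put $I_0=I(X_1;Y_1)$. Then*
$$I(X_1,X_2;Y_1,Y_2)+\frac{I(X_1;X_2)+I(Y_1;Y_2)}{2(s-1)}\ge2I_0 .$$

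**Proof.** Write $\alpha=I(X_1;X_2)$, $\beta=I(Y_1;Y_2)$, $\tau=I(X_2;Y_1)$ and $J=I(X_1,X_2;Y_1,Y_2)$. By the chain rule,
$$J=I(X_1,X_2;Y_1)+I(X_1,X_2;Y_2\mid Y_1)\ge I_0+I(X_2;Y_1\mid X_1)+I(X_2;Y_2\mid Y_1).\tag{6}$$

Applying (5) to the first pair with $W=X_2$ gives
$$I(X_2;Y_1\mid X_1)=I(X_2;X_1,Y_1)-\alpha\ge\frac{(s-1)\tau-\alpha}s .$$
The left side is nonnegative and $s-1\ge1$, so the inequality remains true after dividing the right side by $s-1$:
$$I(X_2;Y_1\mid X_1)\ge\frac\tau s-\frac\alpha{s(s-1)}.\tag{7}$$

Applying (5) to the second pair with $W=Y_1$ gives
$$I(X_2;Y_2\mid Y_1)=I_0+I(Y_1;X_2,Y_2)-\tau-\beta\ge I_0-\frac{\tau+\beta}s.\tag{8}$$

Substitute (7) and (8) into (6). The terms in $\tau$ cancel, leaving
$$J\ge2I_0-\frac\beta s-\frac\alpha{s(s-1)} .$$
By symmetry between the $X$ and $Y$ variables, the same holds with $\alpha$ and $\beta$ exchanged. Average the two inequalities and use $\frac1s+\frac1{s(s-1)}=\frac1{s-1}$. ∎

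### 4.2 The second moment

We use the configuration model. Each vertex receives as many half-edges as its prescribed degree, with $m$ half-edges in total on each side. A uniformly random bijection $\pi$ joins the two sides. We need three standard facts.

**(F1)** If all degrees are at most $\Delta$ and $m$ is large, the resulting multigraph is simple with probability at least a positive constant depending only on $\Delta$ [M]. Conditioned on being simple, it is uniform among the graphs with the given degrees.

**(F2)** If $F(\pi)$ changes by at most $2$ when two values of $\pi$ are exchanged, then Azuma's inequality gives $\mathbb P(|F-\mathbb EF|\ge z)\le2e^{-z^2/(8m)}$.

**(F3)** Suppose the half-edges carry labels from a fixed finite set. Let $Q$ be a distribution on pairs of labels such that $mQ$ is integer-valued and the marginals $Q_1,Q_2$ are the label frequencies on the two sides. The probability that the edges have empirical distribution $Q$ is
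$$\frac{\prod_x(mQ_1(x))!\,\prod_y(mQ_2(y))!}{m!\,\prod_{x,y}(mQ(x,y))!}=\exp\big(-mI(Q)+O(\log m)\big),$$
where $I(Q)$ is the mutual information between the two coordinates. This follows from direct counting and Stirling's formula.

**Proposition 10.** *Fix $\Delta\ge2$ and an $\varepsilon$-dense graph $R$, and put $K=\varepsilon^{-\Delta/2-2}$. There is $c>0$ such that the following holds for large $n$. For any prescribed degrees at most $\Delta$ on classes $A,B$ with $|A|+|B|=n$, all but a fraction at most $e^{-cn}$ of the bipartite graphs with these degrees have a homomorphism to $R$ of load at most $2K$.*

**Proof.** Let $k=|V(R)|$. Take $P,\mu,\nu,y_0$ from Lemma 8 with $s=\Delta/2+1$, and put $I_0=I(P)$. All estimates below are uniform over the degree sequence.

A *labelling* maps $A$ to the support of $\mu$ and $B$ to the support of $\nu$. Call it *balanced* if it has load at most $3K/2$. A *random labelling* chooses the labels independently, with law $\mu$ on $A$ and law $\nu$ on $B$. By Lemma 8(2), it is balanced with probability $1-o(1)$.

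Call an edge *violated* if its endpoints receive nonadjacent labels. Let $F(\pi)$ be the minimum number of violated edges over all balanced labellings, and put $\gamma=1/(2k)$.

If $F(\pi)\le\gamma n$, take an optimal labelling and move the $B$-endpoint of each violated edge to $y_0$. By Lemma 8(1), the result is a homomorphism. Its load is at most $3K/2+1/2\le2K$. In particular, we may assume $\gamma n<m\le\Delta n$. By (F1), it now suffices to show
$$\mathbb P(F>\gamma n)\le e^{-\Omega(n)}.\tag{9}$$

Call a labelling *good for $\pi$* if it is balanced and its empirical edge distribution is within $n^{-1/4}$ of $P$ in $\ell^1$. Let $Z(\pi)$ be the probability that a random labelling is good for $\pi$.

*First moment.* Give each half-edge the label of its vertex. By Chebyshev's inequality, with probability $1-o(1)$ a random labelling is balanced and its half-edge frequencies $\mu',\nu'$ are within $n^{-1/3}$ of $\mu,\nu$.

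Fix such a labelling. For a suitable constant $C'=C'(P)$, the integer matrix $\lfloor(1-C'n^{-1/3})mP\rfloor$ has row sums at most $m\mu'$ and column sums at most $m\nu'$. Increase its entries until the sums are exactly these. We obtain an integer matrix $mQ$ with $\|Q-P\|_1=O(n^{-1/3})$. By (F3),
$$\mathbb EZ\ge\exp(-mI_0-o(n)).\tag{10}$$

*Second moment.* The quantity $Z(\pi)^2$ is the probability that two independent random labellings are both good for $\pi$. Regard them as a single labelling $\psi$ by pairs. Its empirical edge distribution is the law $Q$ of a quadruple $(X_1,X_2,Y_1,Y_2)$. There are $n^{O(1)}$ possibilities for $Q$.

Fix $Q$. Let $\omega$ be its $(X_1,X_2)$-marginal, and let $f=\omega/(\mu\otimes\mu)$. Since all degrees are at most $\Delta$, independence and Jensen's inequality give
$$\mathbb E\prod_{v\in A:\,\deg v>0}f(\psi(v))^{\deg(v)/\Delta}\le1 .$$
If the half-edges of $A$ have label frequencies $\omega$, this product equals $\exp\big(mD(\omega\|\mu\otimes\mu)/\Delta\big)$. Moreover $D(\omega\|\mu\otimes\mu)\ge I(X_1;X_2)$. By Markov's inequality, these frequencies occur with probability at most $\exp(-mI(X_1;X_2)/\Delta)$.

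The same argument applies independently on $B$. Together with (F3), it shows that $Q$ occurs with probability at most
$$n^{O(1)}\exp\left(-m\Big[I(X_1,X_2;Y_1,Y_2)+\frac{I(X_1;X_2)+I(Y_1;Y_2)}\Delta\Big]\right).$$

Since $2(s-1)=\Delta$, Lemma 9 says that the square bracket is at least $2I_0$ when both $(X_i,Y_i)$ have law exactly $P$. The bracket is a continuous function on a compact simplex. It is therefore at least $2I_0-o(1)$ whenever both laws are within $n^{-1/4}$ of $P$. Summing over $Q$,
$$\mathbb EZ^2\le\exp(-2mI_0+o(n)).\tag{11}$$

*Concentration.* By (10), (11) and the Cauchy–Schwarz inequality, $\mathbb P(Z>0)\ge e^{-o(n)}$. When $Z>0$ we have $F\le mn^{-1/4}=o(n)$. Following an idea of Frieze [F], compare this with (F2). A deviation of $F$ from its mean that is linear in $n$ has probability $e^{-\Omega(n)}$, so $\mathbb EF=o(n)$. A second application of (F2) gives (9). ∎

**Proof of Theorem 2.** Choose $\varepsilon'<\varepsilon$ with $(\varepsilon')^{-\Delta/2-2}=\frac32\varepsilon^{-\Delta/2-2}$, and take $k_0$ from Lemma 4. There are finitely many $\varepsilon'$-dense graphs on at most $k_0$ vertices. By Proposition 10 and a union bound, all but a fraction $e^{-cn}$ of the graphs $H$ have a homomorphism of load at most $3\varepsilon^{-\Delta/2-2}$ to each of them. Apply Lemma 4. ∎

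## 5. Sharpness: proof of Theorem 3

The upper bound follows by applying Theorem 2, with $\varepsilon=1/q$, to the most frequent colour. For the lower bound we blow up a small random colouring, as in [GRR]. Put
$$h=n/2,\qquad k=\lfloor q^{\Delta/2}/2\rfloor,\qquad w=\lceil12q\Delta^3\ln q\rceil,\qquad p=\frac{1+1/\Delta}q .$$
It suffices to show that $r_q(H)>k\lfloor h/w\rfloor$ with high probability. This is trivial if $k<w$, so assume $k\ge w$.

Colour the pairs and loops on $[k]$ independently and uniformly with $q$ colours. For sets $S,T\subseteq[k]$ of size $w$, the number of ordered pairs in $S\times T$ of a given colour is a sum of independent variables in $[0,2]$, with mean $w^2/q$. By Chernoff's bound, it exceeds $pw^2$ with probability at most $\exp(-w^2/(6q\Delta^2))$. Since
$$qk^{2w}\exp\big(-w^2/(6q\Delta^2)\big)<1,$$
we can fix a colouring in which this never happens.

Every probability vector with entries at most $1/w$ is a convex combination of uniform distributions on $w$-sets. Hence each colour has measure at most $p$ under any product of two such vectors.

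Replace each point of $[k]$ by $\lfloor h/w\rfloor$ vertices, and give each edge the colour of the corresponding pair or loop. A copy of $H$ in colour $i$ yields a map $\phi:V(H)\to[k]$ that has fibres of size at most $h/w$ and sends every edge to colour $i$.

Fix $i$ and a map $\phi$ with such fibres, and generate $H$ by the configuration model with $m=\Delta h$. Consider the $m\times m$ zero-one matrix recording which pairs of half-edges $\phi$ sends to colour $i$. Its row sums $r_j$ have average at most $pm$. Brégman's inequality bounds its permanent by $\prod_j(r_j!)^{1/r_j}$, and the permanent is zero if some $r_j=0$. By Stirling's formula and the AM–GM inequality, the permanent is at most
$$\big(pm/e+O(\log m)\big)^m .$$
Dividing by $m!$, all edges receive colour $i$ with probability at most $(p+o(1))^{\Delta h}$.

Since $k^2p^\Delta\le e/4$, a union bound over $i$ and $\phi$ gives total probability at most
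$$qk^{2h}(p+o(1))^{\Delta h}\le q\,(e/4+o(1))^h=o(1).$$
By (F1), the probability is still $o(1)$ after conditioning on simplicity. So with high probability this colouring has no monochromatic copy of $H$. ∎

## References

[AHT] D. J. Altschuler, H. Huang and K. Tikhomirov, *Locally seeded embeddings, and Ramsey numbers of bipartite graphs with sublinear bandwidth*, arXiv:2410.18223.

[B] W. G. Brown, *On graphs that do not contain a Thomsen graph*, Canad. Math. Bull. 9 (1966).

[CC] E. Carlen and D. Cordero-Erausquin, *Subadditivity of the entropy and its relation to Brascamp–Lieb type inequalities*, Geom. Funct. Anal. 19 (2009).

[C] D. Conlon, *Hypergraph packing and sparse bipartite Ramsey numbers*, Combin. Probab. Comput. 18 (2009).

[CFS] D. Conlon, J. Fox and B. Sudakov, *Short proofs of some extremal results II*, J. Combin. Theory Ser. B 121 (2016); arXiv:1507.00547.

[DS] N. Draganić and B. Sudakov, *Ramsey numbers of sparse graphs: the power of many cliques*, arXiv:2612.02430.

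[FS] J. Fox and B. Sudakov, *Density theorems for bipartite graphs and related Ramsey-type results*, Combinatorica 29 (2009); arXiv:0707.4159.

[F] A. Frieze, *On the independence number of random graphs*, Discrete Math. 81 (1990).

[GŠV] A. Galanis, D. Štefankovič and E. Vigoda, *Inapproximability for antiferromagnetic spin systems in the tree non-uniqueness region*, arXiv:1305.2902.

[GRR] R. L. Graham, V. Rödl and A. Ruciński, *On bipartite graphs with linear Ramsey numbers*, Combinatorica 21 (2001).

[HSS] B. Haeupler, B. Saha and A. Srinivasan, *New constructive aspects of the Lovász local lemma*, J. ACM 58 (2011).

[KSS] J. Komlós, G. N. Sárközy and E. Szemerédi, *Blow-up lemma*, Combinatorica 17 (1997).

[L] C. Lee, *Ramsey numbers of degenerate graphs*, Ann. of Math. 185 (2017); arXiv:1505.04773.

[M] B. D. McKay, *Asymptotics for 0-1 matrices with prescribed line sums*, in Enumeration and Design, Academic Press, 1984.

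[O] OpenAI, *The hypercube Ramsey number has linear order*, preprint, September 2026, github.com/openai/math.

[T] K. Tikhomirov, *A remark on the Ramsey number of the hypercube*, European J. Combin. 120 (2024).
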